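\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of strong convergence for tensor products of
independent G.U.E. matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belinschi and Capitaine proved that two independent tuples of $N\times N$
G.U.E. matrices, placed on the two legs of $M_N(\C)\otimes M_N(\C)$, converge
strongly; by work of Hayes, this implies the Peterson-Thom conjecture. We give
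an elementary proof of their theorem. We show that on random vectors which are
polynomials of degree less than $n$ in the matrix entries, a G.U.E. tuple acts
like a free semicircular system, up to an error $2n/N$ in norm. This statement
passes to tensor products, and the moment method does the rest.
\end{abstract}

\section{Introduction}

A normalized G.U.E. matrix of size $N$ is a selfadjoint random matrix $X_N$
whose entries are centered and jointly Gaussian, with
$\E[(X_N)_{ab}(X_N)_{cd}]=\delta_{ad}\delta_{bc}/N$. Its eigenvalue
distribution approaches the semicircle law, as has been known since the work of
Wigner \cite{W}. Voiculescu \cite{V} found the corresponding statement for
several independent copies $X_N^{(1)},\dots,X_N^{(r)}$: their limit is a free
system $s_1,\dots,s_r$ of standard semicircular variables in a
$C^*$-probability space $(\mathcal A,\tau)$. In the form given to it in
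\cite{HiP,T}, his theorem says that almost surely, for every noncommutative
polynomial $Q$,
\begin{equation}\label{weak}
\lim_{N\to\infty}\tr_N Q(X_N^{(1)},\dots,X_N^{(r)})=\tau(Q(s_1,\dots,s_r)),
\end{equation}
where $\tr_N$ is the normalized trace. Haagerup and Thorbj{\o}rnsen \cite{HT}
then showed that the operator norms converge too, a property now called strong
convergence.

Consider now $r_1+r_2$ independent normalized G.U.E. matrices
$X_N^{(1)},\dots,X_N^{(r_1)}$, $Y_N^{(1)},\dots,Y_N^{(r_2)}$ of size $N$, and
two free semicircular systems $s_1,\dots,s_{r_1}$ and $t_1,\dots,t_{r_2}$ in a
$C^*$-probability space with a faithful trace. Put
\begin{align*}
\mathbf X_N&=(X_N^{(1)}\otimes I_N,\dots,X_N^{(r_1)}\otimes I_N,
I_N\otimes Y_N^{(1)},\dots,I_N\otimes Y_N^{(r_2)}),\\
\mathbf x&=(s_1\otimes1,\dots,s_{r_1}\otimes1,
1\otimes t_1,\dots,1\otimes t_{r_2}).
\end{align*}
The purpose of this note is to give a short proof of the following result.

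\begin{theorem}[Belinschi and Capitaine \cite{BC}]\label{main}
With probability one, all noncommutative polynomials $P$ in $r_1+r_2$ variables
satisfy
\[
\lim_{N\to\infty}\|P(\mathbf X_N)\|=\|P(\mathbf x)\|_{\min}.
\]
\end{theorem}

The norm on the right is that of the minimal tensor product
$C^*(s_1,\dots,s_{r_1})\otimes_{\min}C^*(t_1,\dots,t_{r_2})$; we omit the
subscript from now on.

The interest of Theorem \ref{main} comes from von Neumann algebras. Peterson
and Thom \cite{PeT} conjectured that a diffuse amenable subalgebra of a free
group factor lies in exactly one maximal amenable subalgebra, and Hayes
\cite{H} reduced their conjecture to Theorem \ref{main}. The earlier results of
\cite{Pi,CGP,BBV} required one leg to be much smaller than the other. The proof
in \cite{BC} uses Cayley transforms, linearization, and an expansion of a
Cauchy transform with remainder $O(N^{-4})$. Other proofs followed: by
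Bordenave and Collins \cite{BoC} and by Magee and de la Salle \cite{MdS} for
the analogous statement on Haar unitaries, and by Parraud \cite{Pa} and by
Chen, Garza-Vargas and van Handel \cite{CGV} for the G.U.E. The last of these
is the simplest we know. It applies polynomial interpolation and Bernstein's
inequality to the genus expansion, extends the resulting asymptotic expansion
to smooth test functions, locates the supports of its coefficients by
concentration of measure, and concludes by exactness of
$C^*(s_1,\dots,s_r)$.

None of these tools is used below, and neither is the theorem of Haagerup and
Thorbj{\o}rnsen, which is recovered as a special case. The only result on
random matrices that we quote is \eqref{weak}, and it serves only for the easy
lower bound. The idea is the following. The moment of order $2p$ of
$P(\mathbf X_N)$ depends only on the action of the matrices on random vectors
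which are polynomials of degree $O(p)$ in their entries. On such vectors,
$X_N^{(i)}=L_i+L_i^*$, where $L_i$ raises the degree and $L_i^*$ lowers it. One
Gaussian integration by parts gives $L_i^*L_j=\delta_{ij}+O(p/N)$ in norm. A
polar decomposition removes the error term, and the corrected operators are then
copies of the creation operators on the full Fock space.

Each of these devices has a history. The closest earlier work is that of
Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}; see also
\cite{BKNPW2}. They let a Gaussian matrix act on polynomial vectors, write it
as $L+L^*$, and estimate $L^*L$ in low degree by the commutation relations. Our
Lemma \ref{almost} is a G.U.E. version of that estimate. Their main results
bound norms of linear Gaussian series, and their comparison with the free norm
\cite[Theorem 1.6]{BKNPW} is sharp when a parameter $v$ is small, whereas
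$v(X_N\otimes I_N)=1$. Matrices with creation operators as entries were studied
by Shlyakhtenko, who obtained their limit distribution in \cite{Sh1}, and their
strong convergence for $q$-deformed entries, $|q|<1$, in \cite{Sh2}. The
rigidity of the relations $\ell_i^*\ell_j=\delta_{ij}$ was used to prove norm
convergence in his appendix to \cite{Ma}, and more recently in \cite{GK}.
Correcting approximate relations of this kind by polar decomposition is
standard (see \cite{Bl}), and the map $J$ of Section \ref{S:iso} is the Wold
decomposition of \cite{Po1}, written as in \cite{Po2}. What is new here, to our
knowledge, is Proposition \ref{key}, which combines these ideas so as to treat
all polynomials at once, and the observation that it implies Theorem
\ref{main}.

The note is arranged as follows. Proposition \ref{key} is stated in Section
\ref{S:op}, and Theorem \ref{main} is deduced from it in Section \ref{S:mom}.
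Section \ref{S:gauss} contains the one Gaussian computation that we need, and
Section \ref{S:iso} proves the proposition.

\section{From G.U.E. matrices to operators on Hilbert spaces}\label{S:op}

Let $\cF_r$ be the full Fock space, that is, the Hilbert space with an
orthonormal basis $(e_w)$ indexed by the words $w$ in the letters $1,\dots,r$.
Let $\Omega$ be the basis vector of the empty word and define
$\ell_ie_w=e_{iw}$, so that
\[
\ell_i^*\ell_j=\delta_{ij},\qquad \ell_i^*\Omega=0.
\]
The operators $s_i=\ell_i+\ell_i^*$ have norm at most $2$ and form a free
semicircular system for the state $\langle\Omega,\cdot\,\Omega\rangle$
\cite[Section 2.6]{VDN}. Since $s_{i_1}\cdots s_{i_k}\Omega$ equals
$e_{i_1\cdots i_k}$ plus a combination of shorter words, $\Omega$ is cyclic for
them. This is therefore the GNS representation of the $C^*$-algebra of a free
semicircular system, and it is faithful when the trace is. The minimal norm can
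be computed in any pair of faithful representations
\cite[Section 3.3]{BO}. Hence we may, and do, take $\mathbf x$ to act on
$\cF_{r_1}\otimes\cF_{r_2}$.

Now fix $N$ and independent normalized G.U.E. matrices $X_1,\dots,X_r$ of size
$N$. Denote by $\cP_k$ the space of complex polynomials of degree at most $k$
in their $rN^2$ entries, with $\cP_{-1}=\{0\}$. Such a polynomial vanishes
almost surely only if it is zero, because the entries are complex linear
combinations of $rN^2$ independent real Gaussian variables, and conversely.
Thus $\langle F,G\rangle=\E[\overline FG]$ is an inner product on $\cP_k$. Let
\[
\cH_k=\{f=(f_1,\dots,f_N)\colon f_a\in\cP_k\},\qquad
\|f\|_2^2=\sum_{a=1}^N\E|f_a|^2.
\]
The spaces $\C^N=\cH_0\subset\cH_1\subset\cdots$ are finite dimensional Hilbert
spaces of random vectors, and multiplication by the matrix $X_i$ maps $\cH_k$
into $\cH_{k+1}$. We write $\|\cdot\|_2$ for the norm of a vector in any
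Hilbert space, and $\|\cdot\|$ for operator norms.

\begin{proposition}\label{key}
For every $1\leq n\leq N$ there is a linear isometry
$J\colon\cH_n\to\cF_r\otimes\cH_n$ such that
\[
\|JX_if-(s_i\otimes1)Jf\|_2\leq\frac{2n}{N}\|f\|_2,
\qquad f\in\cH_{n-1},\quad 1\leq i\leq r.
\]
\end{proposition}

\section{The moment method}\label{S:mom}

In this section we assume Proposition \ref{key} and prove Theorem \ref{main}.

\subsection{Tensor products}

Let $P$ have degree at most $d$, with $d\geq1$, and let $C_P$ be $4^d$ times
the sum of the moduli of its coefficients. Write $Z=P(\mathbf X_N)$ and
$z=P(\mathbf x)$, and fix $n$ with $d\leq n\leq N$.

Let $\cH_k,J$ and $\cH_k',J'$ be the spaces and isometries attached to the
tuples $(X_N^{(i)})$ and $(Y_N^{(j)})$ respectively. The two tuples are
independent, so the Hilbert space $\cK_k=\cH_k\otimes\cH_k'$ is isometrically a
space of square integrable random vectors in $\C^N\otimes\C^N$. Each matrix of
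$\mathbf X_N$ maps $\cK_k$ into $\cK_{k+1}$. After reordering the factors,
$U=J\otimes J'$ is an isometry from $\cK_n$ into
$(\cF_{r_1}\otimes\cF_{r_2})\otimes\cK_n$. For an operator $y$ on
$\cF_{r_1}\otimes\cF_{r_2}$, put $\hat y=y\otimes1_{\cK_n}$, so that
$\|\hat y\|=\|y\|$.

Let $T$ be one of the matrices of $\mathbf X_N$ and let $y$ be the
corresponding operator of $\mathbf x$. On $\cK_{n-1}$, the map $UT-\hat yU$ is
the tensor product of an isometry and one of the maps estimated in Proposition
\ref{key}. Therefore, for $\Phi\in\cK_{n-1}$,
\[
\|UT\Phi-\hat yU\Phi\|_2\leq\frac{2n}N\|\Phi\|_2,
\quad\text{and in particular}\quad\|T\Phi\|_2\leq4\|\Phi\|_2.
\]
For a product $T_1\cdots T_q$ of $q\leq d$ such matrices and for
$\Phi\in\cK_{n-d}$, we have
\[
UT_1\cdots T_q\Phi-\hat y_1\cdots\hat y_qU\Phi
=\sum_{j=1}^q\hat y_1\cdots\hat y_{j-1}(UT_j-\hat y_jU)T_{j+1}\cdots T_q\Phi.
\]
The norm of this vector is at most
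$\frac{2n}N\sum_{j=1}^q2^{j-1}4^{q-j}\|\Phi\|_2\leq4^d\frac nN\|\Phi\|_2$.
Summing over the monomials of $P$ gives
$\|UZ\Phi-\hat zU\Phi\|_2\leq C_P\frac nN\|\Phi\|_2$. Since $U$ is an isometry,
\begin{equation}\label{onestep}
\|Z\Phi\|_2\leq\Big(\|z\|+C_P\frac nN\Big)\|\Phi\|_2,\qquad\Phi\in\cK_{n-d}.
\end{equation}

\subsection{The upper bound}

Suppose first that $P$ is selfadjoint. Let $p\geq1$ be an integer with
$pd\leq N$, and take $n=pd$. If $v$ is a deterministic unit vector of
$\C^N\otimes\C^N$, then $v,Zv,\dots,Z^{p-1}v$ all belong to $\cK_{n-d}$, so
\eqref{onestep} can be applied $p$ times to bound $\|Z^pv\|_2$. Summing the
squares over an orthonormal basis, we obtain
\begin{equation}\label{moment}
\E\|Z\|^{2p}\leq\E\Tr Z^{2p}=\sum_v\|Z^pv\|_2^2
\leq N^2\Big(\|z\|+C_P\frac{pd}N\Big)^{2p}.
\end{equation}
Choose $p=\lfloor\sqrt N\rfloor$ and let $\varepsilon>0$. For large $N$,
Markov's inequality yields
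\[
\mathbb P\big(\|Z\|\geq\|z\|+2\varepsilon\big)\leq
N^2\left(\frac{\|z\|+\varepsilon}{\|z\|+2\varepsilon}\right)^{2\lfloor\sqrt N\rfloor},
\]
which is summable in $N$. By the Borel-Cantelli lemma, almost surely
\begin{equation}\label{upper}
\limsup_{N\to\infty}\|P(\mathbf X_N)\|\leq\|P(\mathbf x)\|.
\end{equation}
For an arbitrary $P$, apply this to $P^*P$. Outside a single null set,
\eqref{upper} then holds for all $P$ with coefficients in
$\mathbb Q+i\mathbb Q$. In particular the matrices of $\mathbf X_N$ stay
bounded in norm there, and \eqref{upper} extends to all $P$ by approximation of
the coefficients.

\subsection{The lower bound}

This part is standard. A monomial in $\mathbf X_N$ is the tensor product of a
monomial in the $X_N^{(i)}$ and a monomial in the $Y_N^{(j)}$. So by
\eqref{weak}, almost surely, for every polynomial $Q$,
\[
\lim_{N\to\infty}\tr_{N^2}Q(\mathbf X_N)
=\langle\Omega\otimes\Omega,Q(\mathbf x)(\Omega\otimes\Omega)\rangle.
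\]
Given $P$, take any $Q$ for which $\xi=Q(\mathbf x)(\Omega\otimes\Omega)$ is a
unit vector, and let $N\to\infty$ in
\[
\tr_{N^2}(Q^*P^*PQ)(\mathbf X_N)\leq
\|P(\mathbf X_N)\|^2\,\tr_{N^2}(Q^*Q)(\mathbf X_N).
\]
We get $\|P(\mathbf x)\xi\|_2\leq\liminf_N\|P(\mathbf X_N)\|$. By cyclicity of
$\Omega$, these vectors $\xi$ are dense in the unit sphere of
$\cF_{r_1}\otimes\cF_{r_2}$. Hence
$\|P(\mathbf x)\|\leq\liminf_N\|P(\mathbf X_N)\|$, which together with
\eqref{upper} gives Theorem \ref{main}.

\begin{remark}
Let $P$ be selfadjoint with coefficients in $M_D(\C)$, and define $C_P$ using
their norms. Replacing $\cK_k$ by $\C^D\otimes\cK_k$ above gives \eqref{moment}
with $DN^2$ in place of $N^2$. For $0<\varepsilon\leq C_P$, the choice
$p=\lfloor\varepsilon N/(2dC_P)\rfloor$ and the bound $\|z\|\leq C_P$ lead to
\[
\mathbb P\big(\|P(\mathbf X_N)\|\geq\|P(\mathbf x)\|+\varepsilon\big)
\leq2DN^2\exp\Big(-\frac{\varepsilon^2N}{4dC_P^2}\Big).
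\]
The argument thus also reaches the range $D=e^{o(N)}$, first obtained in
\cite{CGV}.
\end{remark}

It remains to prove Proposition \ref{key}. From here on, only the single tuple
$X_1,\dots,X_r$ of Section \ref{S:op} is involved.

\section{Gaussian analysis}\label{S:gauss}

\subsection{Creation and annihilation operators}

We recall some classical facts on Gaussian polynomials (see
\cite[Chapter 1]{Nu}), with their proofs. Put $g_{iab}=\sqrt N(X_i)_{ab}$, and
let $\partial_{iab}$ be the formal derivative with respect to $g_{iab}$. We use
$\alpha,\beta$ for triples of indices $(i,a,b)$.

Since $\E[g_{iab}g_{jcd}]=\delta_{ij}\delta_{ad}\delta_{bc}$, Gaussian
integration by parts reads $\E[g_{iab}F]=\E[\partial_{iba}F]$ for every
polynomial $F$. Since $\overline{g_{iab}}=g_{iba}$, we also have
$\partial_{iba}\overline F=\overline{\partial_{iab}F}$. Integrating by parts in
$\E[g_{iab}\overline FG]$ now shows that
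$\langle\partial_{iab}F,G\rangle=\langle F,\partial_{iab}^*G\rangle$, where
\begin{equation}\label{adjoint}
\partial_{iab}^*=g_{iab}-\partial_{iba}.
\end{equation}
It follows that
$\partial_\alpha\partial_\beta^*=\delta_{\alpha\beta}+\partial_\beta^*\partial_\alpha$,
that is,
\begin{equation}\label{ccr}
\langle\partial_\alpha^*F,\partial_\beta^*G\rangle
=\delta_{\alpha\beta}\langle F,G\rangle
+\langle\partial_\beta F,\partial_\alpha G\rangle.
\end{equation}
By \eqref{adjoint}, the operator $\sum_\alpha\partial_\alpha^*\partial_\alpha$
sends a monomial of degree $q$ to $q$ times itself plus terms of lower degree.
On $\cP_k$ it is therefore triangular, with eigenvalues in $\{0,\dots,k\}$. As
it is also selfadjoint,
\begin{equation}\label{number}
\sum_\alpha\|\partial_\alpha F\|_2^2\leq k\|F\|_2^2,\qquad F\in\cP_k.
\end{equation}

\subsection{Approximate isometries with orthogonal ranges}

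On polynomial vectors $f=(f_1,\dots,f_N)$, define the mutually adjoint
operators
\[
(L_if)_a=\frac1{\sqrt N}\sum_{b=1}^N\partial_{iab}^*f_b,\qquad
(L_i^*f)_a=\frac1{\sqrt N}\sum_{b=1}^N\partial_{iba}f_b.
\]
Then $L_i\cH_k\subset\cH_{k+1}$ and $L_i^*\cH_k\subset\cH_{k-1}$, and by
\eqref{adjoint}
\begin{equation}\label{split}
X_if=L_if+L_i^*f.
\end{equation}

\begin{lemma}\label{almost}
For all $f^1,\dots,f^r\in\cH_k$,
\[
\bigg|\,\Big\|\sum_{i=1}^rL_if^i\Big\|_2^2-\sum_{i=1}^r\|f^i\|_2^2\,\bigg|
\leq\frac kN\sum_{i=1}^r\|f^i\|_2^2.
\]
\end{lemma}

\begin{proof}
By \eqref{ccr},
\begin{align*}
\Big\|\sum_iL_if^i\Big\|_2^2
&=\frac1N\sum_{a,i,b,j,c}\langle\partial_{iab}^*f^i_b,\partial_{jac}^*f^j_c\rangle\\
&=\sum_{i,b}\|f^i_b\|_2^2
+\frac1N\sum_{a,i,b,j,c}\langle\partial_{jac}f^i_b,\partial_{iab}f^j_c\rangle,
\end{align*}
the free index $a$ having cancelled the factor $1/N$ in the first term. In the
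last sum, the two arguments of the inner product are exchanged by
$(i,b)\leftrightarrow(j,c)$. By the Cauchy-Schwarz inequality and
\eqref{number}, the modulus of that sum is at most
\[
\sum_{i,b}\sum_{j,a,c}\|\partial_{jac}f^i_b\|_2^2\leq k\sum_{i,b}\|f^i_b\|_2^2.
\qedhere
\]
\end{proof}

\section{Construction of the isometry}\label{S:iso}

Fix $1\leq n\leq N$ and consider the map between finite dimensional Hilbert
spaces
\[
L\colon\cH_{n-1}^{\oplus r}\to\cH_n,\qquad L(f^1,\dots,f^r)=\sum_iL_if^i,
\]
whose adjoint is $L^*f=(L_1^*f,\dots,L_r^*f)$. Lemma \ref{almost} says that
$\|L^*L-1\|\leq(n-1)/N<1$. Hence $V=L(L^*L)^{-1/2}$ is a well-defined isometry.
As $|\sqrt t-1|\leq|t-1|$ for $t\geq0$,
\[
\|L-V\|=\|(L^*L)^{1/2}-1\|\leq\frac nN.
\]
Write $V(f^1,\dots,f^r)=\sum_iV_if^i$, with $V_i\colon\cH_{n-1}\to\cH_n$. Then
$V_i^*V_j=\delta_{ij}$, and by \eqref{split},
\begin{equation}\label{close}
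\|X_if-(V_i+V_i^*)f\|_2\leq\frac{2n}N\|f\|_2,\qquad f\in\cH_{n-1}.
\end{equation}
Moreover, the $V_i^*$ lower the degree. Indeed, $L^*L$ leaves each
$\cH_k^{\oplus r}$, $k\leq n-1$, invariant, and so does $(L^*L)^{-1/2}$, which
is a polynomial in $L^*L$. From $V^*=(L^*L)^{-1/2}L^*$ we conclude that
$V_i^*\cH_k\subset\cH_{k-1}$ for $0\leq k\leq n$.

Let $\Pi=1-\sum_iV_iV_i^*$ be the orthogonal projection of $\cH_n$ onto the
complement of the range of $V$. For $f\in\cH_n$, define
\[
Jf=\sum_{k\geq0}\ \sum_{i_1,\dots,i_k}
e_{i_1\cdots i_k}\otimes\Pi V_{i_k}^*\cdots V_{i_1}^*f\ \in\ \cF_r\otimes\cH_n.
\]
The terms with $k>n$ vanish, so the sum is finite. Sorting the words by their
first letter, we find
\begin{equation}\label{rec}
Jf=\Omega\otimes\Pi f+\sum_{j=1}^r(\ell_j\otimes1)JV_j^*f.
\end{equation}
The $r+1$ terms on the right are orthogonal. If $J$ is isometric on
$\cH_{k-1}$, which is trivially the case for $k=0$, then for $f\in\cH_k$,
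\[
\|Jf\|_2^2=\|\Pi f\|_2^2+\sum_j\|V_j^*f\|_2^2=\|f\|_2^2.
\]
By induction, $J$ is an isometry on $\cH_n$.

Finally, let $f\in\cH_{n-1}$. Applying $\ell_i^*\otimes1$ to \eqref{rec} gives
$(\ell_i^*\otimes1)Jf=JV_i^*f$. Substituting $V_if$ for $f$ in \eqref{rec}, and
using $\Pi V_i=0$ and $V_j^*V_i=\delta_{ij}$, gives
$(\ell_i\otimes1)Jf=JV_if$. Thus
\[
(s_i\otimes1)Jf=J(V_i+V_i^*)f.
\]
Since $J$ is an isometry, \eqref{close} is exactly the inequality claimed in
Proposition \ref{key}. The proposition is proved, and with it, by Section
\ref{S:mom}, Theorem \ref{main}. \qed

\end{document}
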